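\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\dgm}{\mathrm{Dgm}}
\newcommand{\ball}{\mathrm{ball}}

\title{A Convex Cover for the Sparse Delaunay Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sheehy's theorem that the Sparse Delaunay Filtration of $n$ points in $\R^d$ has $O(n)$ simplices and approximates the persistence diagram of the offsets within a factor of $1+\e$.
The original argument lifts the Voronoi cells to $\R^{d+1}$, where they are not convex, and must then show that their intersections are contractible.
Ours uses only convex sets in $\R^d$.
The main observation is that each clipped cell grows until its point freezes and shrinks afterwards.
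Stopping every cell at its largest gives a convex filtered cover, and the Sparse Delaunay Filtration is a truncation of its nerve that alters only contractible vertex links.
The filtration and the approximation factor are unchanged, and general position is not needed.
\end{abstract}

\section{Introduction}

Growing a ball around each point of a finite set $P\subset\R^d$ gives a nested family of spaces whose persistent homology summarizes $P$ at all scales.
The classical way to compute it is to cut the balls into convex pieces along the Voronoi diagram and take the nerve~\cite{edelsbrunner95,elz02}.
The resulting Delaunay complex can have on the order of $n^{\lceil d/2\rceil}$ simplices.
Sparse filtrations~\cite{sheehy13,cavanna15} give up a factor of $1+\e$ in the scale in exchange for linear size.
They stop the growth of each ball at a \emph{freezing time} and discard the ball once the others have covered it.

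Sheehy~\cite{sheehy21} brought the two constructions together.
His Sparse Delaunay Filtration collects all simplices that have appeared so far in the weighted Delaunay complex of the freezing balls.
He proved that it has linear size and gives a $(1+\e)$-approximation, and his is the only proof we know.
It follows Cavanna et al.~\cite{cavanna15} in treating the scale as an extra coordinate.
Lifted balls are convex, but lifted Voronoi cells are not.
The proof therefore needs a monotonicity lemma, saying that a simplex never returns after it leaves.
It also needs a retraction of each intersection of lifted cells onto a continuous path of orthocenters, and a nerve theorem for closed covers that are not convex.

In this paper, we prove the same theorem about the same filtration without the lifting and without any of these three steps.
We freeze the Voronoi cells along with the balls.
The frozen cells are convex and never shrink, so the usual nerve theorem applies to them.
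The intermediate value theorem shows that the Sparse Delaunay Filtration consists of those simplices of their nerve that are born by the time their first vertex is discarded.
The link of a discarded vertex among its predecessors is the nerve of a convex cover of its own frozen cell.
It is thus contractible, with or without the late simplices, and so omitting them does not change the homotopy type.

Several ingredients come from earlier work.
The covering lemmas and the packing argument are those of~\cite{cavanna15,sheehy21}, and we reprove them in full.
The growth of a cell before it freezes is noted in Sheehy's proof of monotonicity.
Truncating a filtration at vertex removal times goes back to~\cite{sheehy13} and was developed for general nerves by Blaser and Brun~\cite{blaser18}.
Deleting a vertex with a contractible link is a standard device~\cite{bjorner95}, and Cavanna et al.\ remove vertices from sparse \v{C}ech filtrations by edge collapses.
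Our Lemma~\ref{lem:truncation} is akin to the observation of Miller and Sheehy~\cite{miller14} that the flips caused by removing a set of points correspond to intersections of old and new Voronoi faces.
Intersecting cells from different Voronoi diagrams also underlies the coupled alpha complex~\cite{reani21}, and Alonso et al.~\cite{alonso24} connect the Delaunay complexes of nested point sets using discrete Morse theory.
What we add is the cover by frozen cells and its exact relation to the Sparse Delaunay Filtration.

\section{Background}

\subsection{Offsets and Persistent Homology}

Fix a set $P$ of $n$ points in $\R^d$ and a constant $\e>0$, and write $c:=1+\e$.
Balls are closed, and $\dist(x,Q)$ is the Euclidean distance from $x$ to a set $Q$.
The \emph{offsets} of $P$ at scale $\alpha\ge 0$ are
\[
  P^\alpha := \bigcup_{p\in P}\ball(p,\alpha).
\]

A \emph{filtration} $(X^\alpha)$ is a family of spaces or simplicial complexes that increases with $\alpha$.
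We write $\dgm(X^\alpha)$ for its persistence diagram, with coefficients in a field.
One diagram is a \emph{$c$-approximation} to another if their bottleneck distance on the logarithmic scale is at most $\log c$.
We use the Stability Theorem~\cite{chazal16} in the following form.
If all $X^\alpha$ and $Y^\alpha$ have finite-dimensional homology and $X^\alpha\subseteq Y^\alpha\subseteq X^{c\alpha}$ for all $\alpha$, then $\dgm(X^\alpha)$ is a $c$-approximation to $\dgm(Y^\alpha)$.

\subsection{Nerves}

The \emph{nerve} of a finite indexed family of sets is the simplicial complex of those sets of indices whose members have a common point.
We need the Nerve Theorem only for compact convex sets in $\R^d$~\cite[Theorem~A]{bauer23}.
It says that the nerve of such a family is homotopy equivalent to its union.
Moreover, if each member grows with $\alpha$, then the nerves and the unions have the same persistence diagram.

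\subsection{Greedy Permutations and Freezing Times}

Order $P$ as $p_0,\ldots,p_{n-1}$ and let $P_i:=\{p_0,\ldots,p_{i-1}\}$.
We take the order to be \emph{greedy}, meaning that for $i\ge 1$ no point of $P$ is farther from $P_i$ than $p_i$ is.
The \emph{insertion radii} are $r_0:=\infty$ and $r_i:=\dist(p_i,P_i)$.
They are nonincreasing, every point of $P$ is within $r_i$ of $P_i$, and $\|p_i-p_j\|\ge\min\{r_i,r_j\}$ for $i\ne j$.

The \emph{freezing times} are those of~\cite{sheehy21}.
We set $\lambda_0:=\infty$, and for $i\ge1$ we let $\lambda_i$ be the least integer power of $c$ that is at least $cr_i/\e$.
They are nonincreasing, and
\begin{equation}\label{eq:lambda}
  cr_i/\e \;\le\; \lambda_i \;<\; c^2r_i/\e \qquad (i\ge1).
\end{equation}
The ball of $p_i$ at scale $\alpha$ and the \emph{weighted offsets} are
\[
  b_i^\alpha:=\ball(p_i,\min\{\alpha,\lambda_i\})
  \qquad\text{and}\qquad
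  \hat P^\alpha:=\bigcup_i b_i^\alpha .
\]
The next lemma says that freezing changes the offsets very little.
Its proof is in Appendix~\ref{sec:covering}.

\begin{lemma}\label{lem:cover}
  For every $p\in P$ and $\alpha>0$, there is a point $p_i$ with $\lambda_i\ge c\alpha$ and $\|p-p_i\|<\e\alpha$.
  Consequently, $\hat P^\alpha\subseteq P^\alpha\subseteq\hat P^{c\alpha}$ for all $\alpha\ge0$.
\end{lemma}

\subsection{Clipped Voronoi Cells}

The \emph{power} of $p_i$ at a point $x$ and scale $\alpha$ is
\[
  f_i^\alpha(x):=\|x-p_i\|^2-\min\{\alpha,\lambda_i\}^2 .
\]
This is the squared weighted distance of~\cite{sheehy21} minus $\alpha^2$, so it defines the same Voronoi diagram.
The \emph{clipped Voronoi cell} of $p_i$ is
\[
  V_i^\alpha:=\{x\in\R^d \mid f_i^\alpha(x)\le 0 \text{ and } f_i^\alpha(x)\le f_j^\alpha(x) \text{ for all } j\}.
\]
It is the intersection of $b_i^\alpha$ with halfspaces, and so it is compact and convex.
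A point lies in $\hat P^\alpha$ exactly when the least power there is at most zero, so
\begin{equation}\label{eq:union}
  \hat P^\alpha=\bigcup_i V_i^\alpha .
\end{equation}
Every cell vanishes soon after its point freezes.
This is also proved in Appendix~\ref{sec:covering}.

\begin{lemma}\label{lem:empty}
  If $\alpha\ge c\lambda_k$, then $V_k^\alpha=\emptyset$.
\end{lemma}

Let $D^\alpha$ be the nerve of the cells $V_i^\alpha$, with simplices regarded as subsets of $P$.
The \emph{Sparse Delaunay Filtration} is
\[
  D_+^\alpha:=\bigcup_{0\le\gamma\le\alpha}D^\gamma .
\]

\section{The Sparse Delaunay Filtration}
\label{sec:main}

We compare both $(D_+^\alpha)$ and $(\hat P^\alpha)$ to the nerve $(N^\alpha)$ of one convex filtered cover.
We first define the cover, then identify $D_+^\alpha$ inside $N^\alpha$, and finally show that the inclusion is a homotopy equivalence.

\subsection{Freezing the Cells}

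A point that is not yet frozen loses power at least as fast as any competitor, and a frozen point loses none.
So each cell first grows and then shrinks.

\begin{lemma}\label{lem:peak}
  Let $\alpha\le\beta$.
  If $\beta\le\lambda_i$, then $V_i^\alpha\subseteq V_i^\beta$.
  If $\lambda_i\le\alpha$, then $V_i^\beta\subseteq V_i^\alpha$.
\end{lemma}
\begin{proof}
  From scale $\alpha$ to scale $\beta$, every power $f_j$ drops by an amount between $0$ and $\beta^2-\alpha^2$.
  If $\beta\le\lambda_i$, then $f_i$ drops by the full amount, so the inequalities $f_i\le0$ and $f_i\le f_j$ carry over from $\alpha$ to $\beta$.
  If $\lambda_i\le\alpha$, then $f_i$ does not drop, so they carry over from $\beta$ to $\alpha$.
\end{proof}

Define the \emph{frozen cell} of $p_i$ as
\[
  U_i^\alpha:=V_i^{\min\{\alpha,\lambda_i\}},
\]
and let $N^\alpha$ be the nerve of the frozen cells.
Each $U_i^\alpha$ is compact and convex.
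By Lemma~\ref{lem:peak}, it grows with $\alpha$, it contains $V_i^0=\{p_i\}$, and it satisfies $V_i^\alpha\subseteq U_i^\alpha\subseteq b_i^\alpha$.
By~\eqref{eq:union}, the union of the frozen cells is then $\hat P^\alpha$, and the Nerve Theorem gives
\begin{equation}\label{eq:nerve}
  \dgm(N^\alpha)=\dgm(\hat P^\alpha).
\end{equation}

\subsection{Truncating the Nerve}

The \emph{last} vertex of a simplex is its last vertex in the greedy order.
No other vertex of the simplex freezes earlier.

\begin{lemma}\label{lem:truncation}
  Let $\sigma\subseteq P$ have last vertex $p_k$, and let $\beta=\min\{\alpha,c\lambda_k\}$.
  Then $\sigma\in D_+^\alpha$ if and only if $\sigma\in N^\beta$.
\end{lemma}
\begin{proof}
  If $\sigma\in D^\gamma$ with $\gamma\le\alpha$, then $\gamma\le\beta$ by Lemma~\ref{lem:empty}, and so $\sigma\in D^\gamma\subseteq N^\gamma\subseteq N^\beta$.

  Conversely, let $x\in U_i^\beta$ for all $p_i\in\sigma$, and write $\lambda=\lambda_k$.
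  If $\beta\le\lambda$, then these cells equal $V_i^\beta$, and $\sigma\in D^\beta$.
  Otherwise $\lambda<\beta\le c\lambda$.
  Finite freezing times are powers of $c$, so $P$ is the disjoint union of
  \[
    F=\{p_j\mid\lambda_j\le\lambda\}
    \qquad\text{and}\qquad
    G=\{p_j\mid\lambda_j\ge\beta\}.
  \]
  We have $x\in V_i^\lambda$ for $p_i\in\sigma\cap F$, and $x\in V_i^\beta$ for $p_i\in\sigma\cap G$.
  If $\sigma\subseteq F$, then $\sigma\in D^\lambda$, so assume there is a vertex $p_\ell\in\sigma\cap G$.

  As $\gamma$ runs from $\lambda$ to $\beta$, the powers $f_j^\gamma(x)$ of the points of $F$ are constant, and those of the points of $G$ all fall at the same rate.
  The order within each class therefore never changes.
  So, throughout this interval, every vertex in $\sigma\cap F$ has the least power in $F$, and every vertex in $\sigma\cap G$ has the least power in $G$.
  Since $x\in V_k^\lambda$ and $x\in V_\ell^\beta$, we have
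  \[
    f_k^\lambda(x)\le f_\ell^\lambda(x)
    \qquad\text{and}\qquad
    f_k^\beta(x)\ge f_\ell^\beta(x).
  \]
  Hence $f_k^\gamma(x)=f_\ell^\gamma(x)$ for some $\gamma\in[\lambda,\beta]$.
  At that scale, every vertex of $\sigma$ has the least power in all of $P$, and this power is $f_k^\lambda(x)\le0$.
  Thus $\sigma\in D^\gamma\subseteq D_+^\alpha$.
\end{proof}

\subsection{Contractible Links}

Lemma~\ref{lem:truncation} shows that $D_+^\alpha\subseteq N^\alpha$, and that the two differ only in simplices whose last vertex has lost its clipped cell.
Such vertices can be deleted from both complexes.

\begin{lemma}\label{lem:links}
  For all $\alpha\ge0$, the inclusion $D_+^\alpha\hookrightarrow N^\alpha$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
  The points $p_i$ with $c\lambda_i\ge\alpha$ form a nonempty prefix $P_m$.
  By Lemma~\ref{lem:truncation}, the two complexes induce the same subcomplex on $P_m$.
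  It suffices to show that the inclusion of this subcomplex into each of them is a homotopy equivalence.

  Let $K$ be either complex, and let $K_k$ be its subcomplex induced on $P_k$.
  For $m\le k<n$, we obtain $K_{k+1}$ from $K_k$ by attaching a cone with apex $p_k$ along the link
  \[
    L=\{\tau\subseteq P_k\mid\tau\cup\{p_k\}\in K\}.
  \]
  This link is the nerve of the convex sets $U_k^\beta\cap U_j^\beta$ for $j<k$.
  Here $\beta=\alpha$ if $K=N^\alpha$, and, by Lemma~\ref{lem:truncation}, $\beta=c\lambda_k$ if $K=D_+^\alpha$.
  In both cases $\beta\ge c\lambda_k$, so $V_j^\beta=\emptyset$ for all $j\ge k$ by Lemma~\ref{lem:empty}.
  By~\eqref{eq:union},
  \[
    U_k^\beta\;\subseteq\;\hat P^\beta\;=\;\bigcup_{j<k}V_j^\beta\;\subseteq\;\bigcup_{j<k}U_j^\beta .
  \]
  So the sets $U_k^\beta\cap U_j^\beta$ cover the nonempty convex set $U_k^\beta$, and $L$ is contractible by the Nerve Theorem.
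  A cone over a contractible complex deformation retracts onto its base.
  Hence each inclusion in $K_m\subseteq\cdots\subseteq K_n=K$ is a homotopy equivalence.
\end{proof}

\begin{theorem}\label{thm:correctness}
  For every finite $P\subset\R^d$ and every $\e>0$, the diagram $\dgm(D_+^\alpha)$ is a $(1+\e)$-approximation to $\dgm(P^\alpha)$.
\end{theorem}
\begin{proof}
  The inclusions of Lemma~\ref{lem:links} commute with the inclusions between scales.
  With~\eqref{eq:nerve}, this gives $\dgm(D_+^\alpha)=\dgm(N^\alpha)=\dgm(\hat P^\alpha)$.
  Now apply the Stability Theorem to the interleaving in Lemma~\ref{lem:cover}.
\end{proof}

\subsection{Size Analysis}

Let $\mu:=2c^3/\e$ and $M:=(2\mu+1)^d$.

\begin{theorem}\label{thm:size}
  The filtration $(D_+^\alpha)$ has at most $2^Mn$ simplices in total, which is $O(n)$ for fixed $d$ and $\e$.
\end{theorem}
\begin{proof}
  The only simplex with last vertex $p_0$ is $\{p_0\}$.
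  A simplex with last vertex $p_k$, $k\ge1$, lies in $N^{c\lambda_k}$ by Lemma~\ref{lem:truncation}.
  By~\eqref{eq:lambda}, its vertices are within $2c\lambda_k<\mu r_k$ of $p_k$.
  The open balls of radius $r_k/2$ around the points of $P_{k+1}$ are disjoint, so comparing volumes shows that at most $M$ of these points lie in $\ball(p_k,\mu r_k)$.
  Thus $p_k$ is the last vertex of at most $2^M$ simplices.
\end{proof}

When all simplices have dimension at most $d+1$, as in the generic setting of~\cite{sheehy21}, the same count gives $M^{d+1}n$.

\section{Efficient Construction}

The proof of the main theorem is now complete.
Sheehy also constructs the filtration using flips and Steiner points, in $O(n\log\Delta)$ time for points of spread $\Delta$.
We show here that this bound can be reached by finding neighborhoods first, as Cavanna et al.~\cite{cavanna15} do for \v{C}ech complexes.
The constants are large, and we do not suggest that this is preferable in practice.
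We work in a real RAM that can round logarithms and find roots of polynomials of constant degree.

For $k\ge1$, let
\[
  Q_k:=\{p_j\mid r_j\ge r_k/\mu \text{ and } \|p_j-p_k\|\le\mu r_k\}.
\]
Its points are at least $r_k/\mu$ apart, so it has constant size.
By the proof of Theorem~\ref{thm:size}, it contains every simplex with last vertex $p_k$.

\paragraph*{Birth Times}
Vertices are born at scale $0$.
Let $\sigma\subseteq Q_k$ have at least two vertices, the last being $p_k$.
If $\sigma\in D^\gamma$, then $\gamma\in[r_k/2,c\lambda_k]$.
For any $\gamma$ in this interval and any $x\in b_k^\gamma$, a point $p_j$ of least power at $x$ has $x\in V_j^\gamma$.
Then $\|p_j-p_k\|\le2\gamma\le\mu r_k$, and $r_k/2\le\gamma<c\lambda_j\le\mu r_j/2$ by Lemma~\ref{lem:empty} and~\eqref{eq:lambda}, so $p_j\in Q_k$.
The birth time of $\sigma$ is therefore the least $\gamma$ in the interval, if there is one, for which some $x\in b_k^\gamma$ satisfies $f_i^\gamma(x)\le f_j^\gamma(x)$ for all $p_i\in\sigma$ and $p_j\in Q_k$.
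This is a semialgebraic problem of constant size, and it takes constant time to solve.

\paragraph*{Neighborhoods}
In $O(n\log n)$ time, the well-separated pair decomposition~\cite{callahan95} gives a binary tree with leaves $P$ and $O(n)$ pairs of subtrees with the following properties.
Any two distinct points lie on opposite sides of some pair, and the diameter of each side is at most $1/(2\mu^2)$ times the distance between the sides.
If $p_j\in Q_k$ and $j\ne k$, then $\|p_j-p_k\|\le\mu^2\min\{r_j,r_k\}$.
Both sides of the pair separating these points then have diameter less than $\min\{r_j,r_k\}$, so $p_j$ and $p_k$ are the first points of their sides in the greedy order.
Labeling every subtree with its first point and testing each pair thus finds all the sets $Q_k$.

\medskip
The whole construction takes $O(n\log n)$ time after the greedy permutation, which can be found in $O(n\log(n\Delta))$ time~\cite{harpeled06}.
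The total is $O(n\log\Delta)$, since $n\le(2\Delta+1)^d$.

\section{Conclusion}

The Sparse Delaunay Filtration arises from frozen Voronoi cells by the same truncation that produces the sparse \v{C}ech filtration from frozen balls.
From this point of view, its correctness follows from the Nerve Theorem for convex sets in $\R^d$.

The rounding of freezing times to powers of $1+\e$ was used only in the converse direction of Lemma~\ref{lem:truncation}.
For any nonincreasing freezing times with $\lambda_0=\infty$ that satisfy~\eqref{eq:lambda}, one may take the condition $\sigma\in N^\beta$ of that lemma as the definition of the filtration.
Theorems~\ref{thm:correctness} and~\ref{thm:size} then hold with the same proofs.
Rounding serves to ensure that every simplex of this truncated nerve is a Delaunay simplex at a single scale.

\appendix
\section{Covering Lemmas}
\label{sec:covering}

The two arguments below follow~\cite{cavanna15,sheehy21}.

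\begin{proof}[Proof of Lemma~\ref{lem:cover}]
  The points $p_i$ with $\lambda_i\ge c\alpha$ form a nonempty prefix $P_m$.
  If $P_m=P$, take $p_i=p$.
  Otherwise $\lambda_m<c\alpha$, and $\dist(p,P_m)\le r_m\le\e\lambda_m/c<\e\alpha$.
  In either case $\ball(p,\alpha)\subseteq\ball(p_i,c\alpha)=b_i^{c\alpha}$ for the point $p_i$ so found, and hence $P^\alpha\subseteq\hat P^{c\alpha}$.
  The inclusion $\hat P^\alpha\subseteq P^\alpha$ is immediate, and at $\alpha=0$ all three sets equal $P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:empty}]
  Let $x\in b_k^\alpha$ and $\rho=\|x-p_k\|$, so $\rho\le\lambda_k$.
  Lemma~\ref{lem:cover}, at scale $\lambda_k$, gives a point $p_i$ with $\lambda_i\ge c\lambda_k$ and $\|p_k-p_i\|<\e\lambda_k$.
  Since $\min\{\alpha,\lambda_i\}\ge c\lambda_k$,
  \[
    f_i^\alpha(x)
    <(\rho+\e\lambda_k)^2-(1+\e)^2\lambda_k^2
    =\rho^2-\lambda_k^2-2\e\lambda_k(\lambda_k-\rho)
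    \le f_k^\alpha(x).
  \]
  So no point of $b_k^\alpha$ belongs to $V_k^\alpha$.
\end{proof}

\end{document}
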